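\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\rp}{\mathbb{R}P(2)}
\newcommand{\cp}{\mathbb{C}P(2)}
\newcommand{\cl}{\mathbb{C}P(1)}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\Sign}{Sign}
\DeclareMathOperator{\SignE}{Sign_{\CE}}
\DeclareMathOperator{\nullity}{nullity}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\pari}{parity}

\begin{document}

\title[Signatures of real algebraic curves via surgery]{Signatures of real algebraic curves\\ via surgery along the real locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

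\begin{abstract}
We give a short proof of the formula of Gilmer and Orevkov for the signatures and nullities of a complex scheme in $\rp$. We obtain their plumbing from a disk bundle over $\rp$ by surgery along the curve itself, and read off the invariants from one branched cover of the plumbing. The proof uses neither Kirby calculus nor Casson-Gordon invariants. It also yields their formulas for graph links and graph manifolds.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Complex schemes and their links}
The real locus of a nonsingular real plane curve is a union of disjoint circles in $\rp$. When it cuts the complex locus in two, the curve is called dividing, and either half orients these circles. Accordingly, a \emph{complex scheme} $C$ is a finite set of disjoint oriented smooth circles in $\rp$, taken up to isotopy and reversal of all the orientations at once. Its two-sided components are \emph{ovals}. It has \emph{odd type} if it has a one-sided component, and \emph{even type} if not.

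Let $Q$ be the 3-manifold of lines in the tangent planes of $\rp$. The lines tangent to $C$ form an oriented link $L(C)\subset Q$. For an odd prime $p$ and $1\le b\le (p-1)/2$, this link has a signature $\sig_{b/p}(C)$ and a nullity $\eta_p(C)$; see Definition \ref{defsig}. Gilmer showed \cite[Theorem 9.7]{G2}, \cite[Theorem 1.3]{GO} that
\begin{equation}\label{bound}
|\sig_{b/p}(C)|+\eta_p(C)\le (m-1)(m-2)/2
\end{equation}
if $C$ comes from a dividing curve of degree $m$. The main theorem of Gilmer and Orevkov \cite[Theorem 1.4]{GO} makes this effective by computing both invariants for every $C$. We restate it as Theorem \ref{form} and give a new proof.

The proof in \cite{GO} has three stages. First, $L(C)$ is identified with a graph link by an induction in Kirby calculus, starting from a satellite description in \cite{G2}. Next, a formula of \cite{G1} for Casson-Gordon invariants of graph manifolds is extended, by means of a cobordism, to characters that vanish on some fibers. Finally, link signatures are converted to Casson-Gordon invariants by an auxiliary Dehn surgery, whose framings are then eliminated.

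We replace the first stage by one explicit construction. We avoid the other two by letting the spheres of the plumbing be part of the branch set. The only extra term then comes from the crossings of the branch set, and we evaluate it on a product of two Fermat curves. Apart from the definitions and standard topology, we quote only Novikov additivity and the $G$-signature theorem for fixed surfaces in a 4-manifold.

\subsection{Nomenclature}
We keep the terminology of \cite{GO}, and fix one of the two orientations of $C$.
\begin{itemize}
\item $J$ is the one-sided component of $C$ in odd type. In even type, it is any oriented one-sided circle disjoint from $C$.
\item The \emph{regions} are the components of $\rp\setminus(C\cup J)$. The one adjacent to $J$ is $R_1$.
\item For a region $R$, $\pari(R)$ is the number of ovals surrounding $R$, modulo two. For an oval $o$, $\pari(o)$ is the parity of the region just outside $o$.
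\item We orient the disk $\rp\setminus J$ so that its boundary is $2J$. An oval $o$ is \emph{negative}, $\ep(o)=-1$, if it is oriented as the boundary of its interior. Otherwise it is \emph{positive}, $\ep(o)=1$.
\end{itemize}

\subsection{The plumbing}
A tree $\Ga$ with integer weights on its vertices determines a plumbing $W_\Ga$ of disk bundles over spheres $\Sigma_v$, one for each vertex $v$. The spheres are oriented so that adjacent ones meet positively. Their intersection matrix $A_\Ga$ has the weights on the diagonal, a $1$ for each pair of adjacent vertices, and zeros elsewhere. A \emph{positive fiber} over $\Sigma_v$ is the boundary of a fiber disk that meets $\Sigma_v$ positively. An arrow of sign $\pm$ at $v$ stands for $\pm$ a positive fiber, taken away from the plumbing sites. Thus a set of arrows describes an oriented \emph{graph link} in $\partial W_\Ga$.

The tree $\Ga(C)$ is made of the following pieces.
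\begin{itemize}
\item Each region $R$ is a vertex of weight $2\chi(R)$.
\item Each oval $o$ is a vertex of weight $0$, joined to its two adjacent regions. It carries an arrow of sign $s_o=(-1)^{\pari(o)+1}\ep(o)$.
\item A vertex $u_1$ of weight $1$ is joined to $R_1$ and to two vertices $u_2$, $u_3$ of weight $2$. In odd type, $u_2$ carries a positive arrow.
\end{itemize}

\begin{thm}[{\cite[Theorems 1.1 and 2.1]{GO}}]\label{plumb}
The oriented pair $(Q,L(C))$ is the graph link described by $\Ga(C)$, and $\Sign(A_{\Ga(C)})=2$.
\end{thm}

\subsection{The formula for $\sig_{b/p}(C)$ and $\eta_p(C)$}\label{al}
Write $\Ga=\Ga(C)$. The manifold $Q$ is the quotient of $S^3$ by the quaternion group, so $A_\Ga$ presents $H_1(Q)=\BZ_2\oplus\BZ_2$. Hence $\det A_\Ga=\pm4$ and $2A_\Ga^{-1}$ is integral.
\begin{itemize}
\item The row vector $\vec s$ records the sum of the signs of the arrows at each vertex. Put $\vec c=-2\vec sA_\Ga^{-1}$ and $\Delta=2\vec sA_\Ga^{-1}\vec s^{\,t}$.
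\item $\Ga^+$ is $\Ga$ with each arrow regarded as an edge, ending at a new vertex of weight $0$ called an \emph{arrowhead}. Extend $\vec c$ to $\vec c^{\,+}$ by giving each arrowhead twice the sign of its arrow.
\item A vertex $v$ of $\Ga^+$ is \emph{null} if $p$ divides $c^+_v$. There are $z$ null vertices.
\item $\fE$ counts the edges of $\Ga^+$ with a null endpoint, and $e$ counts the others.
\item $\fZ$ is the weighted subgraph spanned by the null vertices all of whose neighbors in $\Ga^+$ are null. It has $|v(\fZ)|$ vertices and matrix $A_\fZ$.
\item $r_p$ is the residue in $\{0,\dots,p-1\}$, applied to vectors entrywise.
\end{itemize}

\begin{thm}[{\cite[Theorem 1.4]{GO}}]\label{form}
Let $C$ be a nonempty complex scheme, $p$ an odd prime and $1\le b\le (p-1)/2$. Then
\begin{align*}
\sig_{b/p}(C)&=\frac2{p^2}\Bigl(r_p(b\vec c^{\,+})\,A_{\Ga^+}\,r_p(-b\vec c^{\,+})^t+b(p-2b)\Delta\Bigr)+\Sign(A_\fZ)-e-2,\\
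\eta_p(C)&=\fE+\nullity(A_\fZ)+|v(\fZ)|-2z.
\end{align*}
\end{thm}

Nonemptiness is implicit in \cite{GO}: for the empty scheme, the second expression equals $-1$.

For $a\in\BZ_p$, put
\[
q(a)=\frac{r_p(a)\,r_p(-a)}{p^2},\qquad h(a)=\frac{r_p(-a)-r_p(a)}{p}.
\]
The function $q$ is even, $h$ is odd, and both vanish at $0$. We will reach the signature formula in the equivalent form
\begin{equation}\label{local}
\sig_{b/p}(C)=2\sum_v (A_\Ga)_{vv}\,q(bc_v)-\sum_{vw}h(bc^+_v)h(bc^+_w)+q(2b)\Delta+\Sign(A_\fZ)-2,
\end{equation}
where $v$ runs over the vertices of $\Ga$ and $vw$ over the edges of $\Ga^+$.

\subsection{A hand calculation}
Take $C=J\amalg 1^-\langle 12^-\amalg 15^+\rangle$, a negative oval around $12$ negative and $15$ positive empty ovals, and take $b/p=1/3$. The entries of $\vec c$ at $u_1,u_2,u_3,R_1$ are $6,-4,-3,1$. At an oval and the region just inside it, they are $(-6,-3)$ for the nonempty oval, $(-10,5)$ for an empty negative oval, and $(-2,1)$ for a positive one. So $\Delta=-80$, $z=4$, $\fE=33$ and $\fZ=\{u_3\}$. We find
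\[
\sig_{1/3}(C)=\tfrac{224}9-\tfrac19-\tfrac{160}9+1-2=6,\qquad \eta_3(C)=33+0+1-8=26.
\]
Since $6+26>28$, inequality \eqref{bound} excludes $C$ in degree $9$, as in \cite{GO}.

\subsection{Some conventions}
Manifolds are smooth, and corners are rounded without comment. We write $\circ$ for intersection numbers. Let $N$ be the disk bundle over $\rp$ whose circle bundle is $Q$. A local orientation of $\rp$ orients the fibers by counterclockwise rotation of lines, and base and fiber together orient $N$ independently of this choice. We orient $Q$ as $\partial N$. This is also its orientation as the boundary of the manifold $D$ of \cite{GO}, the exterior of $\rp$ in $\cp$ modulo conjugation.

\subsection{Organization}
Theorem \ref{plumb} is proved in \S\ref{sec.surgery}. The invariants are defined in \S\ref{sec.def}. In \S\ref{sec.cross} we find the contribution of a crossing to the signature of a branched cover. We apply this to graph links in \S\ref{sec.graph}, and deduce Theorem \ref{form} in \S\ref{sec.proof}. Borrowed ideas are credited where they are used.

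\section{Surgery; proof of Theorem \ref{plumb}}\label{sec.surgery}

We will do surgery on $N$ along the circles $C\cup J$ in its zero section. The construction is related to the observation of Costantino and Thurston \cite{CT} that a Turaev shadow without vertices describes a graph manifold, but it does not rely on that theory.

Choose disjoint bands around the components of $C\cup J$. The band around an oval is $S^1\times[-1,1]$, with coordinates $(x,y)$ and $S^1\subset\BC$. Record a line by $\xi=e^{2i\theta}$, where $\theta$ is its angle with the circles $y=\text{const}$. The part of $N$ over the band is then $S^1\times B$, where $B=[-1,1]\times D^2$ is a 3-ball with coordinates $(y,\xi)$. Put $S=\partial B$ and $n=(0,1)\in S$. The lift of the oval is $S^1\times\{n\}$.

The band around $J$ is a M\"obius band. The part of $N$ over it is $(S^1\times B)/\iota$, where
\[
\iota(x,y,\xi)=(-x,-y,\bar\xi),
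\]
and the lift of $J$ is $(S^1\times\{n\})/\iota$. On $S$, the involution is a half-turn. It fixes $\pm n$ and exchanges the two \emph{ends} $\{\pm1\}\times D^2$.

\emph{Replace each $S^1\times B$ by $D^2\times S$, and replace $(S^1\times B)/\iota$ by $(D^2\times S)/\iota$.} Each new piece has the same boundary as the old one, so the oriented boundary of the whole is still $Q$. We check that, once the two cone points $(0,\pm n)$ are resolved, the result is $W_{\Ga(C)}$.

\subsection{Regions}
Let $R_0$ be the compact planar surface left of a region $R$ when the open bands are removed. The sets $D^2\times(\text{end})$ cap off the bundle $N|R_0$, giving a disk bundle over a sphere $\Sigma_R$. The section $\xi=1$ over the caps restricts to the tangent line field of $\partial R_0$. The circle of unit vectors double covers the circle of lines. So by the Poincar\'e-Hopf theorem, the obstruction to extending this section over $R_0$ is $2\chi(R_0)$. Thus $\Sigma_R\circ\Sigma_R=2\chi(R)$.

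\subsection{Ovals}
At an oval $o$, the piece $D^2\times S$ is a trivial disk bundle over $\Sigma_o=\{0\}\times S$. It overlaps the bundles of the two adjacent regions in their caps, with base and fiber interchanged. So it is plumbed to them and has weight $0$. The lift of $o$ is one of its circle fibers.

\subsection{The curve $J$}
Away from $\pm n$, the piece $(D^2\times S)/\iota$ is a disk bundle over $S/\iota$, plumbed in the same way to the bundle of $R_1$. Over a small disk around either fixed point, it is $U=(D^2\times D^2)/\pm1$, with positively oriented coordinates $(x,w)$. The action $t\cdot(x,w)=(tx,\bar tw)$ of $S^1/\pm1$ makes $\partial U$ a circle bundle over a sphere, with projection $[x:\bar w]$. Replace $U$ by the associated disk bundle. Its Euler number is $+2$. Indeed, the action $(tx,tw)$ would give the usual resolution of $\BC^2/\pm1$, with Euler number $-2$, and $w\mapsto\bar w$ reverses orientation. Call the new spheres $\Sigma_{u_2}$ at $n$ and $\Sigma_{u_3}$ at $-n$.

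The cone $U$ was attached along the solid torus $|w|=1$, which has coordinates $(xw,w^2)\in D^2\times S^1$. There the new circle fibers are $xw=\text{const}$, and the old disk fibers are $w^2=\text{const}$. So over the hemisphere $|x|\le|w|$, the new bundle is a copy of $D^2\times D^2$ which, with its factors interchanged, caps off the old bundle. The old bundle thus becomes a bundle over a sphere $\Sigma_{u_1}$, plumbed to the two new ones. The lift of $J$ is the fiber $w=0$ over $\Sigma_{u_2}$.

Let $k$ be the weight of $u_1$. The boundary of the chain $u_2,u_1,u_3$ is $(S^1\times S)/\iota$, which fibers over a circle and so has infinite first homology. Hence the determinant $4(k-1)$ of the chain vanishes, and $k=1$.

\subsection{Signs of the arrows}
Orient $\Sigma_R$ by $(-1)^{\pari(R)}$ times the orientation of $\rp\setminus J$. The interior of an oval $o$ has boundary $-\ep(o)\,o$, so both adjacent regions induce the orientation $-s_o\,o$ on it. The region $R_1$ induces on $J$ its given orientation, from either side. The caps induce the opposite orientations. Thus in each new piece, the caps orient the factor $D^2$ consistently, and $\partial D^2$ runs along $s_o\,o$ or along $-J$. Orient $S$ so that $D^2\times S$ has the product orientation. Then $\Sigma_o$ and $\Sigma_{u_1}$ meet the adjacent spheres $\Sigma_R$ positively, and the lift of $o$ is $s_o$ times a positive fiber.

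Orient $\Sigma_{u_2}$ and $\Sigma_{u_3}$ to meet $\Sigma_{u_1}$ positively. After conjugating both coordinates on $U$ if necessary, $x$ and $w$ give the orientations just chosen on $D^2$ and $S$. The fiber $x=0$ over $\Sigma_{u_2}$ bounds a disk in $\Sigma_{u_1}$, so $w$ turns counterclockwise along positive fibers. By the form of the action, $x$ turns clockwise. Since $\partial D^2$ runs along $-J$, the lift of $J$ is a positive fiber. This identifies $L(C)$ with the graph link of $\Ga(C)$.

\subsection{The signature}
Let $l$ be the number of ovals. The form $A_{\Ga(C)}$ is nondegenerate because $H_1(Q)$ is finite. The vertices $u_2,u_3$ span a positive definite plane. Its orthogonal complement has dimension $2l+2$, and contains the totally isotropic subspace of dimension $l+1$ spanned by $2u_1-u_2-u_3$ and the ovals. So the complement has signature $0$, and $\Sign(A_{\Ga(C)})=2$. \qed

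\section{Signature and nullity}\label{sec.def}

In \S\S\ref{sec.def}--\ref{sec.graph}, $p$ is any prime and $\zeta=e^{2\pi i/p}$.

\subsection{Branched covers}
A \emph{configuration} $(Y,F,\phi)$ consists of
\begin{itemize}
\item a compact oriented 4-manifold $Y$;
\item a union $F$ of connected, oriented, properly embedded surfaces $F_i$, which meet one another only in transverse interior double points, called \emph{crossings};
\item a homomorphism $\phi:H_1(Y\setminus F)\to\BZ_p$ whose value $a_i$ on the meridian of $F_i$, called the \emph{label} of $F_i$, is nonzero.
\end{itemize}

Let $Y^\circ$ be $Y$ with a small open ball removed around each crossing. Then $\phi$ defines a $\BZ_p$-cover of $Y\setminus F$ and a smooth branched cover of $Y^\circ$. The deck transformation $T$ is normalized so that the lift of a loop $\gamma$ joins a point to its image under $T^{\phi(\gamma)}$. For $X$ contained in $Y\setminus F$ or in $Y^\circ$, let $\CE_*(X)$ be the $\zeta$-eigenspace of $T$ in the complex homology of the preimage of $X$. Let $\SignE(Y)$ be the signature of the Hermitian intersection form on $\CE_2(Y^\circ)$.

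Exact sequences and duality restrict to eigenspaces. For a finite complex $X\subset Y\setminus F$, counting cells shows that $\CE_*(X)$ has Euler characteristic $\chi(X)$. By Novikov additivity \cite[\S7]{AS}, both $\Sign$ and $\SignE$ add when manifolds and their covers are glued along entire boundary components.

We also use the following familiar fact, which Viro \cite{V} calls the twisted acyclicity of a circle.
\begin{itemize}
\item[$(*)$] If $X\subset Y\setminus F$ is an oriented bundle of circles or punctured disks, and $\phi$ is nonzero on the fiber, then $\CE_*(X)=0$.
\end{itemize}
Indeed, $T$ rotates the fibers of the cover, and so is homotopic to the identity. The same reasoning applies to tubular neighborhoods of the branch sets in $Y^\circ$ and $\partial Y^\circ$. The 3-sphere around a crossing is a union of two such neighborhoods along a torus. So Mayer-Vietoris sequences give
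\begin{equation}\label{same}
\CE_*(Y^\circ)=\CE_*(Y\setminus F),\qquad \CE_*(\partial Y^\circ)=\CE_*(\partial Y).
\end{equation}

\subsection{The invariants}
Let $L$ be a nonempty oriented link in an oriented $\BZ_p$-homology sphere $M$. For nonzero $a\in\BZ_p$, the homomorphism $\phi_a=a\Lk(\,\cdot\,,L) \bmod p$ on $H_1(M\setminus L)$ takes each meridian to $a$.

\begin{deff}[\cite{G2,G3}, {\cite[\S3.2]{GO}}]\label{defsig}
The nullity $\eta_p(L)$ is $\dim\CE_1(M)$ for the branched cover given by $\phi_1$. To define the signature, take a configuration $(V,G,\phi)$ bounded by $r\ge1$ copies of $(M,L,\phi_a)$, in which $G$ has no crossings and no closed components. Let $G'$ be a transverse push-off of $G$. Then
\[
\sigma_{a/p}(L)=\frac1r\Bigl(\SignE(V)-\Sign(V)+2q(a)\bigl(G\circ G'-\Lk(\partial G,\partial G')\bigr)\Bigr).
\]
For a complex scheme $C$ and odd $p$, one sets $\sig_{b/p}(C)=\sigma_{2b/p}(L(C))$ and $\eta_p(C)=\eta_p(L(C))$.
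\end{deff}

Changing the framing $\partial G'$ changes $G\circ G'$ and $\Lk(\partial G,\partial G')$ by the same amount. So we may choose this framing as we like.

\section{Branch sets with crossings}\label{sec.cross}

Formulas like the following go back to Rokhlin \cite{R} when there are no crossings, and to Gilmer \cite{G1,G4} when there are. We do not claim the statement as new. We prove it by cancelling crossings against a product of surfaces. This device is borrowed from topological proofs of the $G$-signature theorem, notably Gordon's \cite{Go}. A similar product term appears in the signatures of generalized Hopf links \cite{DFL}.

\begin{prop}\label{closed}
If $(Y,F,\phi)$ is a configuration with $Y$ closed, then
\[
\SignE(Y)-\Sign(Y)=-2\sum_i q(a_i)\,F_i\circ F_i+\sum_{\text{\rm crossings}}\pm\, h(a_i)h(a_j).
\]
In the last sum, $\pm$ is the sign of the crossing, and $a_i,a_j$ are the labels of its branches.
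\end{prop}

Reversing the orientation of $F_i$ negates its label and the signs of its crossings. So it changes no term of this formula.

\begin{proof}
\emph{Step 1: no crossings.} Let $g$ be an orientation preserving diffeomorphism of finite order of a closed oriented 4-manifold. Write $\Sign(g)$ for the sum, over the eigenvalues $\omega$ of $g$ on $H_2(\,\cdot\,;\BC)$, of $\omega$ times the signature of the $\omega$-eigenspace. Suppose that the fixed set of $g$ consists of oriented surfaces $K$, whose normal planes are rotated through angles $\theta_K$. The $G$-signature theorem \cite[\S6]{AS}, \cite{Go} states that
\[
\Sign(g)=\sum_K\frac{K\circ K}{\sin^2(\theta_K/2)}.
\]

For the branched cover of $Y$, averaging over $j\in\BZ_p$ gives
\[
\SignE(Y)=\frac1p\sum_j\zeta^{-j}\Sign(T^j),\qquad \Sign(Y)=\frac1p\sum_j\Sign(T^j).
\]
The preimage of $F_i$ has self-intersection $F_i\circ F_i/p$, and $T^{ka_i}$ rotates its normal planes through $2\pi k/p$. Therefore
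\[
\SignE(Y)-\Sign(Y)=\sum_i\frac{F_i\circ F_i}{p^2}\sum_{k=1}^{p-1}\frac{\zeta^{-ka_i}-1}{\sin^2(\pi k/p)}.
\]
Take $0<a_i<p$. Pairing $k$ with $p-k$ and using Parseval's identity, we see that the inner sum is
\[
-2\sum_{k=1}^{p-1}\bigl|1+\zeta^k+\dots+\zeta^{k(a_i-1)}\bigr|^2=-2(pa_i-a_i^2)=-2p^2q(a_i).
\]

\emph{Step 2: a grid.} Let $0<a,a'<p$. In $Y=\cl\times\cl$, with coordinates $(x,x')$, give the $p$ spheres $x^p=1$ the label $a$, and the $p$ spheres $(x')^p=1$ the label $a'$. This \emph{grid} has $p^2$ positive crossings. Both $\Sign(Y)$ and the self-intersections vanish, so we must show that $\SignE(Y)=p^2h(a)h(a')$.

Let $\Phi$ be the projective Fermat curve $y^p=x^p-1$. It covers the $x$-line, with deck transformation $\tau:y\mapsto\zeta y$. Remove from $\Phi\times\Phi$ the $p^2$ balls over the crossings, which does not affect $H_2$. The branched cover of $Y^\circ$ is a quotient of what remains, in which $\tau\times1$ and $1\times\tau$ induce $T^a$ and $T^{a'}$. By transfer, Poincar\'e duality and the K\"unneth formula,
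\[
\CE_2(Y^\circ)\cong \Omega_a\otimes \Omega_{a'},\qquad \Omega_a=\{\alpha\in H^1(\Phi;\BC):\tau^*\alpha=\zeta^{-a}\alpha\}.
\]
Give $\Omega_a$ the Hermitian form $i\int_\Phi\alpha\wedge\bar\beta$. Up to a positive factor, the intersection form on $\CE_2(Y^\circ)$ is the tensor product of these forms, because
\[
\int_{\Phi\times\Phi}(\alpha\wedge\alpha')\wedge\overline{(\beta\wedge\beta')}
=\Bigl(i\int_\Phi\alpha\wedge\bar\beta\Bigr)\Bigl(i\int_\Phi\alpha'\wedge\bar\beta'\Bigr).
\]
The holomorphic differentials on the smooth plane curve $\Phi$ have the standard basis $x^jy^{-k}dx$, where $2\le k\le p-1$ and $0\le j\le k-2$. So $\Omega_a$ is the orthogonal sum of a holomorphic part of dimension $a-1$, which is positive definite, and an antiholomorphic part of dimension $p-a-1$, which is negative definite. Its signature is $2a-p=-ph(a)$. Hence $\SignE(Y)=p^2h(a)h(a')$.

Reversing one family of spheres gives grids whose crossings are all negative, again with arbitrary labels. By the remark before the proof, the formula holds for these too.

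\emph{Step 3: cancellation.} Let $(Y,F,\phi)$ be arbitrary, and take $p^2$ copies of $Y^\circ$. For each crossing of $F$, take a grid whose crossings have the same sign and labels. Remove its $p^2$ balls and reverse the orientations of the manifold and its surfaces. Glue the result to the $p^2$ copies of the 3-sphere around the given crossing, using coordinates in which the branches are coordinate planes. The Hopf links match, as do their framings by parallel planes. The covers match because the labels do.

We obtain a closed configuration without crossings. Signatures and normal Euler numbers add under this gluing, and the grids contribute only to $\SignE$. So Steps 1 and 2 give
\[
p^2\SignE(Y)-\sum_{\text{crossings}}\pm\, p^2h(a_i)h(a_j)-p^2\Sign(Y)=-2p^2\sum_iq(a_i)\,F_i\circ F_i.\qedhere
\]
\end{proof}

\section{Formulas for graph links}\label{sec.graph}

Let $\Ga$ be any weighted tree with at least one arrow, such that $\det A_\Ga$ is prime to $p$. Put $W=W_\Ga$, and let $L$ be the graph link in the $\BZ_p$-homology sphere $M=\partial W$. Define $\vec s$ and $\Ga^+$ as in \S\ref{al}, and put
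\[
\vec\lambda=-\vec sA_\Ga^{-1},\qquad \delta=\vec sA_\Ga^{-1}\vec s^{\,t}.
\]
At an arrowhead $v$, let $\lambda_v$ be the sign of the arrow. Fix a nonzero $a\in\BZ_p$, and put $a_v=a\lambda_v\in\BZ_p$. Call $v$ null if $a_v=0$, and define $z$, $\fE$ and $\fZ$ as before. They do not depend on $a$.

\begin{thm}[cf.\ {\cite[Theorem 5.1]{GO}}]\label{graph}
With $v$ running over the vertices of $\Ga$ and $vw$ over the edges of $\Ga^+$,
\begin{align*}
\sigma_{a/p}(L)&=2\sum_v(A_\Ga)_{vv}\,q(a_v)-\sum_{vw}h(a_v)h(a_w)+2q(a)\delta+\Sign(A_\fZ)-\Sign(A_\Ga),\\
\eta_p(L)&=\fE+\nullity(A_\fZ)+|v(\fZ)|-2z.
\end{align*}
\end{thm}

The count of punctured spheres in Step 2 below is adapted from \cite[\S4]{GO}, where it is applied to a cobordism.

\begin{proof}
\emph{Step 1: the cover of $W$.} For an arrowhead $v$, let $\Sigma_v$ be the fiber disk bounded by the corresponding component of $L$, oriented to meet its sphere positively. We now have a surface $\Sigma_v$, with meridian $\mu_v$, for every vertex of $\Ga^+$. The complement of all these surfaces is a collar on $M\setminus L$. So $\Lk(\,\cdot\,,L)$ and $\phi_a$ are defined on its first homology.

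For a vertex $v$ of $\Ga$, puncture a generic push-off of $\Sigma_v$ where it meets the surfaces. This gives the relation $\sum_w(A_{\Ga^+})_{vw}\,\mu_w=0$. At an arrowhead $w$ we have $\Lk(\mu_w,L)=\lambda_w$. The relations therefore say that the vector $(\Lk(\mu_v,L))_{v\in\Ga}$, multiplied by $A_\Ga$, is $-\vec s$. Hence $\Lk(\mu_v,L)=\lambda_v$ and $\phi_a(\mu_v)=a_v$ for all $v$. Let $L'$ be the push-off of $L$ by nearby fibers. A positive fiber over $\Sigma_v$ represents $\mu_v$, so
\begin{equation}\label{lk}
\Lk(L,L')=\vec\lambda\,\vec s^{\,t}=-\delta.
\end{equation}

Let $F$ be the union of the $\Sigma_v$ with $a_v\ne0$. It contains all the disks. Since $\phi_a$ kills the meridians of the remaining spheres, it extends over $W\setminus F$. Thus $(W,F,\phi_a)$ is a configuration bounded by $(M,L,\phi_a)$.

\emph{Step 2: its homology.} The manifold $W$ is the union of disk bundles $E_v$ over the spheres $\Sigma_v$. If $a_v\neq0$, then $(*)$ applies to $E_v\setminus F$ and to its intersection with each neighboring bundle. By Mayer-Vietoris, we may omit these pieces from the union one at a time without changing $\CE_*(W\setminus F)$. If $v$ is null, then $F\cap E_v$ is a union of fibers. So the union of the remaining pieces deformation retracts to
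\[
Z=\bigcup_{v\text{ null}}\Sigma_v\setminus F,
\]
and $\CE_*(W^\circ)=\CE_*(Z)$ by \eqref{same}. In particular $\CE_3(W^\circ)=0$.

The space $Z$ is made from $z$ spheres. Each edge with a null endpoint either punctures one sphere or joins two at a point, so $\chi(Z)=2z-\fE$. Every component of $Z$ has a puncture, because $\Ga^+$ is connected and arrowheads are not null. The loop around a puncture is a meridian of $F$. So each component has a connected cover, and $\CE_0(Z)=0$.

Only the unpunctured spheres contribute to $\CE_2(Z)$, and these are the spheres of $\fZ$. Their union has simply connected components, so the cover is trivial over it. Thus $\CE_2(W^\circ)$ has dimension $|v(\fZ)|$ and intersection form $A_\fZ$. We conclude that
\begin{equation}\label{hom}
\SignE(W)=\Sign(A_\fZ),\qquad \dim\CE_1(W^\circ)=|v(\fZ)|-2z+\fE.
\end{equation}

The group $\CE_1(W^\circ,\partial W^\circ)$ is dual to $\CE_3(W^\circ)=0$. So by \eqref{same}, the sequence of the pair reads
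\[
\CE_2(W^\circ)\xrightarrow{\ A_\fZ\ }\CE_2(W^\circ,\partial W^\circ)\longrightarrow\CE_1(M)\longrightarrow\CE_1(W^\circ)\longrightarrow0.
\]
Together with \eqref{hom}, and with $a=1$, this gives the formula for $\eta_p(L)$.

\emph{Step 3: closing up.} Take $(V,G,\phi)$ as in Definition \ref{defsig}, with $\partial G'$ equal to $r$ copies of $L'$. Reorient the disks in $W$ so that their boundary is $L$. As noted in \S\ref{sec.cross}, this does not change the crossing terms. Glue $r$ copies of $(W,F)$ to $(-V,-G)$ to get a closed configuration.

Since $L'$ bounds disjoint parallel copies of the disks, the closed surface formed by $-G$ and the disks has self-intersection $-G\circ G'$. Its label is $a$. The other branch surfaces are the non-null spheres. The crossings in each copy of $W$ correspond to the edges of $\Ga^+$ with no null endpoint. We may include null vertices in the sums, because $q(0)=h(0)=0$. So Proposition \ref{closed}, Novikov additivity and \eqref{hom} give
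\begin{multline*}
r\Sign(A_\fZ)-\SignE(V)-r\Sign(A_\Ga)+\Sign(V)\\
=2q(a)\,G\circ G'-2r\sum_v(A_\Ga)_{vv}\,q(a_v)+r\sum_{vw}h(a_v)h(a_w).
\end{multline*}
By \eqref{lk}, $\Lk(\partial G,\partial G')=-r\delta$. Substituting both equations in Definition \ref{defsig} gives the formula for $\sigma_{a/p}(L)$.
\end{proof}

\begin{rem}
Suppose instead that $\Ga$ is any weighted tree without arrows, and that $\phi:H_1(M)\to\BZ_p$ is nonzero. Put $a_v=\phi(\mu_v)$. Some vertex is not null, which is all that Step 2 needs, and Step 3 applies with $G$ empty. The outcome is the formula of \cite[Theorem 4.1]{GO} for the Casson-Gordon signature and nullity of $(M,\phi)$.
\end{rem}

\section{Proof of Theorem \ref{form}}\label{sec.proof}

By Theorem \ref{plumb}, we may apply Theorem \ref{graph} to $\Ga=\Ga(C)$ with $a=2b$. Here $\vec c^{\,+}=2\vec\lambda$ and $\Delta=2\delta$. So $a_v=bc_v^+$, and the two meanings of ``null'' agree. Since $\Sign(A_\Ga)=2$, we obtain \eqref{local} and the formula for $\eta_p(C)$.

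It remains to put \eqref{local} in matrix form. Write $x_v=r_p(a_v)/p$ and $y_v=r_p(-a_v)/p$. Then $q(a_v)=x_vy_v$, and
\[
-h(a_v)h(a_w)=2(x_vy_w+x_wy_v)-(x_v+y_v)(x_w+y_w).
\]
The last product is $0$ if $v$ or $w$ is null, and $1$ otherwise. Arrowheads have weight zero, so the two sums in \eqref{local} together contribute
\[
2\,\vec x\,A_{\Ga^+}\,\vec y^{\,t}-e=\frac2{p^2}\,r_p(b\vec c^{\,+})\,A_{\Ga^+}\,r_p(-b\vec c^{\,+})^t-e.
\]
Finally, $0<2b<p$, so $q(2b)\Delta=\frac2{p^2}\,b(p-2b)\Delta$. \qed

\end{document}
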